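\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\X{\mathcal{X}}
\def\U{\mathcal{U}}
\def\Td{\mathbb{T}^d}
\def\div{\operatorname{div}}
\def\supp{\operatorname{supp}}
\def\Id{\operatorname{Id}}
\def\eps{\varepsilon}
\def\re{\mathring{R}}

\title[A short proof of genericity]{A short proof of genericity for intermittent weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Sattig and Sz\'ekelyhidi that weak solutions of the transport equation with incompressible Sobolev vector fields are generic in the sense of Baire category. The perturbation is a lattice of bumps which move with a common constant velocity and change their size on the way. The same perturbation yields the corresponding theorem for the Navier-Stokes equations.
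\end{abstract}

\maketitle

\section{Introduction}

Bounded weak solutions of the Euler equations can be obtained from one perturbation lemma and Baire's theorem \cite{DS09,DS10}, in the same way as Lipschitz solutions of differential inclusions \cite{Kirchheim}. To reach Sobolev regularity the perturbations have to concentrate. Such intermittent perturbations were introduced by Buckmaster and Vicol \cite{BV} for the Navier-Stokes equations and by Modena and Sz\'ekelyhidi \cite{MSz} for the transport equation, in both cases within an explicit iteration.

Sattig and Sz\'ekelyhidi \cite{SS} showed that a category argument works in the intermittent setting too. Their proof takes its perturbations from the long constructions in \cite{MSa} and \cite{BMS}, and goes back into these constructions to extract further energy estimates. In this note we prove both theorems of \cite{SS} from scratch, with one explicit perturbation. Beyond elementary real and functional analysis we use two classical facts: the Green function of the torus has an integrable gradient, and (for Navier-Stokes only) the Leray projection is bounded on $L^r$ for $1<r<\infty$.

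\subsection{The transport equation}
The main result concerns the system
\begin{equation}\label{eq:transport}
\partial_t\rho+\div(\rho u)=0,\qquad \div u=0
\end{equation}
on $[0,T]\times\Td$.

\begin{theorem}\label{thm:transport}
Let $1<p<\infty$ and $\tilde p\ge1$ satisfy
\begin{equation}\label{eq:exponents}
\frac1p+\frac1{\tilde p}>1+\frac1d .
\end{equation}
Then solutions of \eqref{eq:transport} with $\rho\in C_tL^p_x$, $u\in C_t(L^{p'}_x\cap W^{1,\tilde p}_x)$ and a prescribed energy profile are residual in the closure of the set of smooth subsolutions.
\end{theorem}

Theorem~\ref{thm:main} below is the precise version. The definition of a subsolution contains a constant $M\ge1$, which in \cite{SS} is dictated by the estimates of \cite{MSa}. Our proof works for every $M\geq1$.

Non-uniqueness in the range \eqref{eq:exponents} is due to Modena and Sattig \cite{MSa}, and for positive densities to Bru\`e, Colombo and De Lellis \cite{BCD}. It is now known to persist beyond that range \cite{BCKsharp,CCK}, and matching uniqueness theorems are proved in \cite{CS,Huysmans}. For Theorem~\ref{thm:transport}, however, \eqref{eq:exponents} cannot be relaxed (Remark~\ref{rem:sharp}).

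\subsection{Navier-Stokes equations}
The second result concerns
\begin{equation}\label{eq:ns}
\partial_tv+\div(v\otimes v)+\nabla\pi=\Delta v,\qquad\div v=0 .
\end{equation}

\begin{theorem}\label{thm:ns}
Let $d\ge3$ and $1<r<\frac{2d}{d+2}$. Then solutions $v\in C_t(L^2_x\cap W^{1,r}_x)$ of \eqref{eq:ns} with a prescribed energy profile are residual in the closure of the set of smooth subsolutions.
\end{theorem}

It is stated precisely as Theorem~\ref{thm:main-ns}, and needs no further building block.

\subsection{Outline of the method}
As in Nash's scheme \cite{Nash}, we remove the defect of a subsolution one direction at a time. To remove a piece $a(t,x)\xi$, with $a>0$ and $|\xi|=1$, we translate a fixed lattice with a large velocity $\sigma\xi$. At each lattice point we place a small bump of density, carried by a compactly supported incompressible field which equals $\sigma\xi$ on the bump. All bumps have the same height, and their \emph{volume} is proportional to the local value of $a$. A bump thus gains mass at a rate proportional to $\xi\cdot\nabla a$, and these point sources form a Riemann sum for $\div(a\xi)$. The energy of the bumps is a Riemann sum for $\int a$.

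The ingredients have a history. Travelling concentrated blocks appear in \cite{MSa}, and bumps supported where the field is constant are the blocks of \cite{BCD}. The idea of cancelling the error with the source term of a block of varying size is due to Bru\`e, Colombo and Kumar \cite{BCKeuler}. It was adapted to \eqref{eq:transport} by Colombo, Colombo and Kumar \cite{CCK}; see \cite{NW} for moving vortices in the Navier-Stokes equations. In \cite{BCKeuler,CCK} a block runs along a long orbit with variable speed, and the error is recovered as a time average.

What we add is the use of varying size on a whole lattice moving at constant speed. The field is then exactly incompressible, the bumps never meet, and the error is cancelled at each fixed time. Apart from subtracting the mean of the density there are no correctors. We need no improved H\"older inequality, bilinear antidivergence or time averaging, and no relations between parameters: the lattice is fixed and then $\sigma\to\infty$. Since the energy of the perturbation is known up to an arbitrarily small error, the category argument also becomes shorter.

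Section~\ref{sec:transport} contains the whole proof of Theorem~\ref{thm:transport}. Section~\ref{sec:ns} deduces Theorem~\ref{thm:ns}.

\section{The Transport Equation}\label{sec:transport}

We assume \eqref{eq:exponents}, which forces $d\ge2$. We take $\Td=\R^d/\Z^d$; another period would only introduce volume factors. Norms and supports refer to the space variable, and $\bar f(t)=\int_{\Td}f(t,x)\,dx$. All estimates, including those written with $o(1)$, are uniform in $t\in[0,T]$.

\subsection{Functional setup}\label{sec:setup}

\subsubsection{Subsolutions and their metric}
Fix a smooth $e:[0,T]\to(0,\infty)$ and any $M\ge1$. The energy of a pair $z=(\rho,u)$ is
\[
E(z)(t)=\frac1p\|\rho(t)\|_{L^p}^p+\frac1{p'}\|u(t)\|_{L^{p'}}^{p'} .
\]
Following \cite{SS}, let $\X_0$ consist of the smooth pairs $z=(\rho,u)$ for which some smooth vector field $R$ satisfies
\begin{gather}
\partial_t\rho+\div(\rho u)=-\div R,\qquad\div u=0,\label{eq:defect}\\
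E(z)(t)+M\|R(t)\|_{L^1}<e(t)\quad\text{for all }t\in[0,T].\label{eq:sub}
\end{gather}
Let $\X$ be the closure of $\X_0$ in $C([0,T];L^1\times W^{1,\tilde p})$, with the metric
\[
d_\X(z,z')=\sup_t\big(\|\rho(t)-\rho'(t)\|_{L^1}+\|u(t)-u'(t)\|_{W^{1,\tilde p}}\big).
\]
This space is complete and contains $0$. If $z_n\to z$ in $\X$ and $t_n\to t$, then $z_n(t_n)\to z(t)$ in $L^1$, and Fatou's lemma gives
\begin{equation}\label{eq:lsc}
\|\rho(t)\|_{L^p}\le\liminf_n\|\rho_n(t_n)\|_{L^p},\qquad
\|u(t)\|_{L^{p'}}\le\liminf_n\|u_n(t_n)\|_{L^{p'}} .
\end{equation}
In particular $E(z)\le e$ for every $z\in\X$.

\subsubsection{Statement of the main result}

\begin{theorem}\label{thm:main}
There is a residual subset of $\X$ whose elements $z=(\rho,u)$
\begin{enumerate}
\item belong to $C([0,T];L^p\times L^{p'})$,
\item are distributional solutions of \eqref{eq:transport},
\item satisfy $E(z)(t)=e(t)$ for every $t\in[0,T]$.
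\end{enumerate}
\end{theorem}

For $\gamma>0$ put $\U_\gamma=\{z\in\X: E(z)(t)>e(t)-\gamma\text{ for all }t\}$. The intersection $\bigcap_n\U_{1/n}$ is the set where $E(z)=e$, so the theorem follows from three claims.

\begin{claim}\label{clm:open}
Each $\U_\gamma$ is open.
\end{claim}

\begin{claim}\label{clm:dense}
Each $\U_\gamma$ is dense.
\end{claim}

\begin{claim}\label{clm:solution}
If $z\in\X$ and $E(z)=e$, then $z$ has properties (1) and (2).
\end{claim}

\subsubsection{Proof of the main result}

\begin{proof}[Proof of Claim~\ref{clm:open}]
Let $z_n\to z$ with $E(z_n)(t_n)\le e(t_n)-\gamma$. Along a subsequence $t_n\to t$, and \eqref{eq:lsc} gives $E(z)(t)\le e(t)-\gamma$. So the complement of $\U_\gamma$ is closed.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:dense}]
As $\X_0$ is dense in $\X$, the claim is immediate from the next proposition, which we prove in Section~\ref{sec:perturbation}.
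\end{proof}

\begin{proposition}[Perturbation property]\label{prop:perturbation}
For every $z\in\X_0$ and every sufficiently small $\eps>0$ there is $\tilde z\in\X_0$ with $d_\X(\tilde z,z)\le\eps$ and $e-E(\tilde z)<5M\eps$ on $[0,T]$.
\end{proposition}

\begin{proof}[Proof of Claim~\ref{clm:solution}]
Let $z_n\to z$ in $\X$ and $t_n\to t$. Since $\limsup_n E(z_n)(t_n)\le e(t)=E(z)(t)$, both sequences of norms in \eqref{eq:lsc} converge to the respective left hand sides. Also $z_n(t_n)\rightharpoonup z(t)$ in $L^p\times L^{p'}$, because the sequence is bounded there and converges in $L^1$. By uniform convexity,
\[
z_n(t_n)\to z(t)\quad\text{strongly in }L^p\times L^{p'}.
\]
The choice $z_n=z$ proves (1). Now take $t_n=t$ and $z_n\in\X_0$, with defects $R_n$. Then $\rho_nu_n(t)\to\rho u(t)$ in $L^1$, and $\|R_n(t)\|_{L^1}\le e(t)-E(z_n)(t)\to0$. The $L^1$ norms of $\rho_nu_n(t)$ and $R_n(t)$ are at most $\max e$. Dominated convergence in $t$ lets us pass to the limit in \eqref{eq:defect}, which proves (2).
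\end{proof}

\begin{remark}\label{rem:sharp}
If \eqref{eq:exponents} fails, then $W^{1,\tilde p}\subset L^{p'}$. The product $\rho u$ is then weakly continuous along convergent sequences in $\X$, so the solutions form a closed set. This set omits the subsolution $(ct\cos2\pi x_1,0)$, with $c>0$ small, and therefore is not residual.
\end{remark}

\subsection{The Main Proposition}

The construction is contained in the following statement, which does not involve the subsolution to be perturbed.

\begin{proposition}\label{prop:main}
Let $a:[0,T]\times\Td\to(0,\infty)$ be smooth, $\xi\in\R^d$ a unit vector and $\delta>0$. There are a smooth function $\theta$ and smooth vector fields $w,S$ such that
\begin{gather}
\partial_t(\theta-\bar\theta)+\div(\theta w)=\div(a\xi+S),\qquad\div w=0,\label{eq:block}\\
\|S\|_{L^1}+\|w\|_{W^{1,\tilde p}}+|\supp\theta\cup\supp w|\le\delta,\label{eq:small}\\
|E(\theta,w)-\bar a|\le\delta.\label{eq:energy}
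\end{gather}
Moreover $S$ is a gradient and $\theta w$ is parallel to $\xi$. If $p=2$ we can also achieve
\begin{equation}\label{eq:p2}
\|\theta\|_{W^{1,\tilde p}}+\|w-\theta\xi\|_{L^2}\le\delta .
\end{equation}
\end{proposition}

The last two sentences of the proposition are used only in Section~\ref{sec:ns}. We first choose the shape of a bump. A flat bump is convenient because its return flow costs almost no energy.

\begin{lemma}\label{lem:profile}
For every unit vector $\xi$ and $\eta>0$ there are $\Theta\in C_c^\infty(\R^d;[0,1])$ and $W\in C_c^\infty(\R^d;\R^d)$ with
\[
\div W=0,\qquad W=\xi\text{ on }\supp\Theta,\qquad\int\Theta=1,\qquad\int|W|^{p'}\le1+\eta .
\]
\end{lemma}

\begin{proof}
By a rotation we may assume $\xi=e_1$. By a dilation we may replace the last two conditions with $\int|W|^{p'}<(1+\eta)\int\Theta$. Fix $\lambda>1$ with $\lambda^d<1+\eta$, and $\phi\in C_c^\infty((-\lambda,\lambda);[0,1])$ equal to $1$ on $[-1,1]$. For $0<h<1$ set
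\[
\psi(y)=\phi(y_1)\cdots\phi(y_d)\int_0^{y_2}\phi(s/h)\,ds,\qquad W=\partial_2\psi\,e_1-\partial_1\psi\,e_2 .
\]
Then $\div W=0$, and $W=e_1$ on the box $Q=\{|y_2|<h,\ |y_i|<1\text{ for }i\ne2\}$. The integral in $\psi$ is bounded by $\lambda h$, so
$|W|\le\mathbf 1_{\lambda Q}+Ch\mathbf 1_{(-\lambda,\lambda)^d}$ with $C$ independent of $h$. Since $|Q|=2^dh$ and $p'>1$, this gives $\int|W|^{p'}\le(\lambda^d+o(1))|Q|$ as $h\to0$. Fix $h$ with $\int|W|^{p'}<(1+\eta)|Q|$, and take $\Theta\in C_c^\infty(Q;[0,1])$ with $\int\Theta$ close enough to $|Q|$.
\end{proof}

By Young's inequality and $\Theta^p\le\Theta$, the energy of this pair satisfies
\begin{equation}\label{eq:kappa}
1=\int\Theta\,W\cdot\xi\ \le\ \kappa\coloneqq\frac1p\int\Theta^p+\frac1{p'}\int|W|^{p'}\ \le\ 1+\eta .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We will fix a small $\eta>0$ and a large $N\in\N$, and then let $\sigma\to\infty$.

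\emph{Step 1: definition.} Take $\Theta,W$ from Lemma~\ref{lem:profile}. For each of the $N^d$ lattice points $k\in(N^{-1}\Z/\Z)^d$ put
\[
x_k(t)=k+\sigma t\xi,\qquad m_k(t)=N^{-d}a(t,x_k(t)),\qquad\ell_k(t)=\big(\sigma^{-p'}m_k(t)\big)^{1/d},
\]
and define
\begin{equation}\label{eq:def}
\theta=\sigma^{p'-1}\sum_k\Theta(y_k),\qquad w=\sigma\sum_kW(y_k),\qquad\text{where }y_k=\frac{x-x_k(t)}{\ell_k(t)} .
\end{equation}
Since $a$ is smooth and positive, the $\ell_k$ are smooth and, for fixed $N$, comparable to $\sigma^{-p'/d}$. For large $\sigma$ the $k$-th terms are thus supported in the open ball of radius $\frac1{2N}$ around $x_k(t)$, and we extend them by zero to the rest of $\Td$. These balls are disjoint. Hence
\[
\div w=0,\qquad\theta w=\sigma\theta\xi .
\]

\emph{Step 2: size.} The measure of $\supp\theta\cup\supp w$ is $O(\sigma^{-p'})$. By scaling,
\[
\|w\|_{W^{1,\tilde p}}\le C\sigma\,\big(\sigma^{-p'/d}\big)^{\frac d{\tilde p}-1}=C\sigma^{1-p'\left(\frac1{\tilde p}-\frac1d\right)},
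\]
with $C$ independent of $\sigma$. The exponent is negative precisely when \eqref{eq:exponents} holds. Next, $(p'-1)p=p'$ and $\sigma^{p'}\ell_k^d=m_k$ give the identity
\[
E(\theta,w)=\kappa\sum_km_k .
\]
The sum is a Riemann sum for $\bar a$ over a translate of the lattice. In view of \eqref{eq:kappa}, estimate \eqref{eq:energy} holds for small $\eta$ and large $N$, independently of $\sigma$.

If $p=2$, then $\theta$ scales like $w$, so $\|\theta\|_{W^{1,\tilde p}}\to0$ as $\sigma\to\infty$. In addition $\|w-\theta\xi\|_{L^2}^2=(2\kappa-2)\sum_km_k\le2\eta\max a$. This gives \eqref{eq:p2}.

\emph{Step 3: the defect.} Let $f=\div(a\xi)=\xi\cdot\nabla a$ and $\Psi(y)=-\frac1d\,y\cdot\nabla\Theta(y)$, so that $\int\Psi=\int\Theta=1$. We have
\[
(\partial_t+\sigma\xi\cdot\nabla)y_k=-\frac{\dot\ell_k}{\ell_k}\,y_k=-\frac{\dot m_k}{d\,m_k}\,y_k,\qquad
\dot m_k=N^{-d}(\sigma f+\partial_ta)(t,x_k).
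\]
Using $\theta w=\sigma\theta\xi$ and $\sigma^{p'-1}/m_k=\sigma^{-1}\ell_k^{-d}$, we obtain
\begin{equation}\label{eq:source}
\partial_t\theta+\div(\theta w)=N^{-d}\sum_k\big(f+\sigma^{-1}\partial_ta\big)(t,x_k)\;\ell_k^{-d}\,\Psi(y_k).
\end{equation}

Let $K$ be the gradient of the Green function of $\Td$. Then $K\in L^1(\Td)$, as $|K(x)|\le C|x|^{1-d}$. For smooth $g$ the field $K*g$ is a smooth gradient with $\div(K*g)=g-\bar g$. Therefore \eqref{eq:block} holds with
\[
S=K*\big(\partial_t\theta+\div(\theta w)-f\big).
\]
Translations are continuous in $L^1$ and $\int\Psi=1$, so $K*(\ell^{-d}\Psi(\cdot/\ell))\to K$ in $L^1$ as $\ell\to0$. Thus \eqref{eq:source} shows that, for fixed $\eta,N$ and $\sigma\to\infty$,
\[
S(t)=N^{-d}\sum_kf(t,x_k)K(\cdot-x_k)-\int_{\Td}f(t,y)K(\cdot-y)\,dy+o(1)\quad\text{in }L^1 .
\]
The sum is a Riemann sum for the integral. The integrand is a uniformly continuous map of $(t,y)$ into $L^1(\Td)$. So for large $N$ the sum and the integral differ by at most $\delta/2$ in $L^1$, for every $t$ and every translate of the lattice. With $\eta$ and $N$ now fixed, \eqref{eq:small} holds for all large $\sigma$.
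\end{proof}

\begin{corollary}\label{cor:step}
Let $(z_0,R_0)$ be a smooth solution of \eqref{eq:defect}, and let $a,\xi$ be as in Proposition~\ref{prop:main}. There are smooth solutions $(z_1,R_1)$ of \eqref{eq:defect} for which
\[
d_\X(z_1,z_0),\qquad\sup_t\|R_1-R_0+a\xi\|_{L^1},\qquad\sup_t|E(z_1)-E(z_0)-\bar a|
\]
are simultaneously as small as we wish.
\end{corollary}

\begin{proof}
Take $\theta,w,S$ from Proposition~\ref{prop:main} and set
\[
\rho_1=\rho_0+\theta-\bar\theta,\qquad u_1=u_0+w,\qquad R_1=R_0-a\xi-S-\rho_0w-\theta u_0 .
\]
This solves \eqref{eq:defect}, by \eqref{eq:block} and $\div(\bar\theta u_1)=0$. Let $\delta\to0$. The set $A=\supp\theta\cup\supp w$ has measure $o(1)$ and $\theta$ is bounded in $L^p$, so $\|\theta\|_{L^1}=o(1)$. Together with \eqref{eq:small} this makes the first two quantities $o(1)$.

As $\rho_0$ is bounded, $\rho_1=\rho_0\mathbf 1_{A^c}+\theta+o(1)$ in $L^p$. The first two terms live on disjoint sets, whence $\|\rho_1\|_{L^p}^p=\|\rho_0\|_{L^p}^p+\|\theta\|_{L^p}^p+o(1)$. The same argument applies to $u_1$ in $L^{p'}$, and \eqref{eq:energy} yields $E(z_1)=E(z_0)+\bar a+o(1)$.
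\end{proof}

\subsection{Proof of the perturbation property}\label{sec:perturbation}

\begin{proof}[Proof of Proposition~\ref{prop:perturbation}]
Let $R$ be a defect of $z$ satisfying \eqref{eq:sub}, and let $\eps$ be so small that $e-E(z)-M\|R\|_{L^1}>5M\eps$ on $[0,T]$. Choose a smooth partition of unity $\chi_1,\dots,\chi_J$ on $[0,T]\times\Td$, numbers $c_j\ge0$ and unit vectors $\xi_j$ such that $|R-c_j\xi_j|\le\eps$ on the support of $\chi_j$. The functions $a_j=c_j\chi_j\geq0$ satisfy
\[
\Big|R-\sum_ja_j\xi_j\Big|\le\eps,\qquad\sum_ja_j\le|R|+\eps .
\]
The continuous function $e-E(z)-\sum_j\bar a_j$ therefore exceeds $4M\eps$, and there is a smooth $b=b(t)>0$ with
\begin{equation}\label{eq:b}
3M\eps<e-E(z)-\sum_j(\bar a_j+b)<4M\eps .
\end{equation}
Starting from $(z,R)$, apply Corollary~\ref{cor:step} successively to the pairs $(a_j+b,\xi_j)$, $j=1,\dots,J$, each time with errors at most $\eps/J$. We arrive at a smooth solution $(\tilde z,R')$ of \eqref{eq:defect} with $d_\X(\tilde z,z)\le\eps$ and
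\[
\Big\|R'-R+\sum_j(a_j+b)\xi_j\Big\|_{L^1}\le\eps,\qquad2M\eps<e-E(\tilde z)<5M\eps .
\]
Since $b$ does not depend on $x$, the field $\tilde R=R'+b\sum_j\xi_j$ is also a defect of $\tilde z$. It satisfies $M\|\tilde R\|_{L^1}\le2M\eps<e-E(\tilde z)$, so $\tilde z\in\X_0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The Navier-Stokes equation}\label{sec:ns}

Let $d\ge3$ and $1<r<\frac{2d}{d+2}$, so that \eqref{eq:exponents} holds with $p=2$ and $\tilde p=r$. We use the Frobenius norm for matrices and the convention $\div(F\otimes G)_i=\div(F_iG)$.

\subsection{Functional setup}
Fix $e$ as before and any $M\ge d/2$; the choice in \cite{SS} is $M=d$. Now $E(v)=\frac12\|v\|_{L^2}^2$, and \eqref{eq:defect} is replaced by
\begin{equation}\label{eq:nsr}
\partial_tv+\div(v\otimes v)+\nabla\pi=\Delta v+\div R,\qquad\div v=0,
\end{equation}
with $R$ symmetric. The trace of $R$ can always be moved into the pressure. Let $\X_0$ be the set of smooth $v$ which solve \eqref{eq:nsr} with a smooth pressure and a smooth, symmetric, traceless $R=\re$ such that $E(v)+M\|\re\|_{L^1}<e$ on $[0,T]$. Let $\X$ be its closure in $C([0,T];W^{1,r})$, with the metric $d_\X$ of that space.

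\begin{theorem}\label{thm:main-ns}
There is a residual subset of $\X$ whose elements belong to $C([0,T];L^2)$, are distributional solutions of \eqref{eq:ns}, and satisfy $E(v)(t)=e(t)$ for every $t\in[0,T]$.
\end{theorem}

The proofs of Claims~\ref{clm:open} and \ref{clm:solution} apply as they stand, with $v\otimes v$ in place of $\rho u$ and with divergence-free test fields. It remains to establish the perturbation property.

\begin{proposition}\label{prop:perturbation-ns}
For every $v\in\X_0$ and every sufficiently small $\eps>0$ there is $\tilde v\in\X_0$ with $d_\X(\tilde v,v)\le\eps$ and $e-E(\tilde v)<5M\eps$ on $[0,T]$.
\end{proposition}

\subsection{The main step and proof of the perturbation property}
The velocity perturbation is the Leray projection of $(\theta-\bar\theta)\xi$. A projection of this kind serves as the temporal corrector in \cite{BV}; here it is the entire perturbation.

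\begin{corollary}\label{cor:step-ns}
Let $(v_0,R_0)$ be a smooth solution of \eqref{eq:nsr}, and let $a,\xi$ be as in Proposition~\ref{prop:main}. There are smooth solutions $(v_1,R_1)$ of \eqref{eq:nsr} for which
\[
d_\X(v_1,v_0),\qquad\sup_t\|R_1-R_0-a\,\xi\otimes\xi\|_{L^1},\qquad\sup_t\big|E(v_1)-E(v_0)-\tfrac12\bar a\big|
\]
are simultaneously as small as we wish.
\end{corollary}

\begin{proof}
Take $\theta,w,S$ from Proposition~\ref{prop:main} with $p=2$, $\tilde p=r$, and let $\delta\to0$. The Leray projection $\P=\Id-\nabla\Delta^{-1}\div$ is an orthogonal projection in $L^2$, and is bounded on $W^{1,r}$ by the Calder\'on--Zygmund inequality. Put
\[
V=\P\big((\theta-\bar\theta)\xi\big),\qquad v_1=v_0+V .
\]
By \eqref{eq:p2}, both $\|V\|_{W^{1,r}}$ and the $L^2$ norm of $V-w=\P(\theta\xi-w)-\bar\theta\xi$ are $o(1)$. So the three fields $V$, $w$, $\theta\xi$ are bounded in $L^2$ and agree there up to $o(1)$. It follows that
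\[
B\coloneqq V\otimes V-\xi\otimes\theta w=o(1)\quad\text{in }L^1 ,
\]
and, by \eqref{eq:energy}, that $\|V\|_{L^2}^2=\bar a+o(1)$. Since $\int v_0\cdot V=o(1)$, we get $E(v_1)=E(v_0)+\frac12\bar a+o(1)$.

The tensor $B$ is symmetric because $\theta w$ is parallel to $\xi$. The field $\div(S\otimes\xi)=(\xi\cdot\nabla)S$ is a gradient because $S$ is one. Multiplying the first equation in \eqref{eq:block} by $\xi$, we find that up to a gradient
\[
\partial_tV+\div(V\otimes V)=\div\big(a\,\xi\otimes\xi+\xi\otimes S+S\otimes\xi+B\big).
\]
As $\Delta V=\div(\nabla V+\nabla V^T)$, the field $v_1$ solves \eqref{eq:nsr} with the symmetric tensor
\begin{align*}
R_1=R_0+a\,\xi\otimes\xi&+\xi\otimes S+S\otimes\xi+B\\
&+v_0\otimes V+V\otimes v_0-\nabla V-\nabla V^T .
\end{align*}
All terms after the first two are $o(1)$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:perturbation-ns}]
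Let $\re$ be a stress for $v$ as in the definition of $\X_0$, and let $\eps$ be so small that $e-E(v)-M\|\re\|_{L^1}>5M\eps$. The tensor $H=|\re|\Id-\re$ is continuous and positive semidefinite, with trace $d|\re|$. Freeze its values on a fine partition of unity and diagonalize each frozen matrix. This gives smooth functions $a_j\ge0$ and unit vectors $\xi_j$, $j=1,\dots,J$, with
\[
\Big|H-\sum_ja_j\,\xi_j\otimes\xi_j\Big|\le\eps,\qquad\frac12\sum_ja_j\le\frac d2|\re|+\eps\le M|\re|+\eps .
\]
As in \eqref{eq:b}, choose a smooth $b=b(t)>0$ with
\[
3M\eps<e-E(v)-\frac12\sum_j(\bar a_j+b)<4M\eps .
\]
Apply Corollary~\ref{cor:step-ns} successively to the pairs $(a_j+b,\xi_j)$, with errors at most $\eps/J$. The resulting $(\tilde v,R')$ satisfies $d_\X(\tilde v,v)\le\eps$ and $2M\eps<e-E(\tilde v)<5M\eps$. The smooth tensor $R'-b\sum_j\xi_j\otimes\xi_j$ has the same divergence as $R'$, and lies within $2\eps$ of $\re+H=|\re|\Id$ in $L^1$. Its traceless part is therefore a stress for $\tilde v$ of $L^1$ norm at most $2\eps$. Hence $\tilde v\in\X_0$.
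\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD}
{\sc Bru\`e, E., Colombo, M., and De~Lellis, C.}
Positive solutions of transport equations and classical nonuniqueness of characteristic curves.
{\em Arch. Ration. Mech. Anal. 240} (2021), 1055--1090.

\bibitem{BCKeuler}
{\sc Bru\`e, E., Colombo, M., and Kumar, A.}
Flexibility of two-dimensional Euler flows with integrable vorticity.
arXiv:2408.07934.

\bibitem{BCKsharp}
{\sc Bru\`e, E., Colombo, M., and Kumar, A.}
Sharp nonuniqueness in the transport equation with Sobolev velocity field.
arXiv:2405.01670.

\bibitem{BV}
{\sc Buckmaster, T., and Vicol, V.}
Nonuniqueness of weak solutions to the Navier-Stokes equation.
{\em Ann. of Math. (2) 189} (2019), 101--144.

\bibitem{BMS}
{\sc Burczak, J., Modena, S., and Sz\'ekelyhidi, Jr., L.}
Non uniqueness of power-law flows.
{\em Comm. Math. Phys. 388} (2021), 199--243.

\bibitem{CCK}
{\sc Colombo, M., Colombo, R., and Kumar, A.}
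A convex integration scheme for the continuity equation past the Sobolev embedding threshold.
arXiv:2504.03578.

\bibitem{CS}
{\sc Colombo, R., and Sorella, M.}
On the optimal uniqueness of signed solutions for the continuity equation with Sobolev velocity fields.
arXiv:2612.02149.

\bibitem{DS09}
{\sc De~Lellis, C., and Sz\'ekelyhidi, Jr., L.}
The Euler equations as a differential inclusion.
{\em Ann. of Math. (2) 170} (2009), 1417--1436.

\bibitem{DS10}
{\sc De~Lellis, C., and Sz\'ekelyhidi, Jr., L.}
On admissibility criteria for weak solutions of the Euler equations.
{\em Arch. Ration. Mech. Anal. 195} (2010), 225--260.

\bibitem{Huysmans}
{\sc Huysmans, L.}
The sharp well-posedness threshold for transport and applications to fluid equations.
arXiv:2612.05928.

\bibitem{Kirchheim}
{\sc Kirchheim, B.}
Habilitation thesis, University of Leipzig. MPI MiS Lecture Note 16, 2003.

\bibitem{MSa}
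{\sc Modena, S., and Sattig, G.}
Convex integration solutions to the transport equation with full dimensional concentration.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37} (2020), 1075--1108.

\bibitem{MSz}
{\sc Modena, S., and Sz\'ekelyhidi, Jr., L.}
Non-uniqueness for the transport equation with Sobolev vector fields.
{\em Ann. PDE 4} (2018), Paper No. 18.

\bibitem{Nash}
{\sc Nash, J.}
$C^1$ isometric imbeddings.
{\em Ann. of Math. (2) 60} (1954), 383--396.

\bibitem{NW}
{\sc Nguyen, Q.-H., and Wang, Z.}
Flexibility for the three-dimensional Navier-Stokes equations via moving Hill vortices.
arXiv:2608.20068.

\bibitem{SS}
{\sc Sattig, G., and Sz\'ekelyhidi, Jr., L.}
The Baire category method for intermittent convex integration.
arXiv:2305.04644.

\end{thebibliography}
\end{document}
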